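\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Sharp Essential Norm Estimates via the Berezin Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Axler and Zheng proved that a finite sum of products of Toeplitz operators on the Bergman space of the disk is compact when its Berezin transform vanishes at the boundary. We find the sharp quantitative form of their theorem for each length $n\ge2$ of the products. If the symbols are normalized and the Berezin transform is at most $e^{-L}$ near the boundary, then the largest possible essential norm has order $1/L$ for $n=2$, and order $(\log L)^{(n-2)/2}(\log\log L)/L$ for $n\ge3$. We also find the sharp estimate in terms of $\|Sk_z\|$, and we give an estimate that is valid on the whole Toeplitz algebra.
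\end{abstract}

\section{Introduction}

Write $\DD$ for the open unit disk and $dA$ for its normalized area measure. The analytic functions in $L^2(\DD,dA)$ form the \emph{Bergman space} $L^2_a$. Let $P$ be the orthogonal projection onto $L^2_a$, let $K_z$ be the reproducing kernel at $z$, and put $k_z=K_z/\|K_z\|$. A bounded function $u$ determines the \emph{Toeplitz operator} $T_uf=P(uf)$. A bounded operator $S$ on $L^2_a$ has the \emph{Berezin transform}
\[
\tilde S(z)=\ip{Sk_z,k_z}
\]
and the \emph{essential norm} $\|S\|_e$, which is its distance from the compact operators.

Suppose $S$ is a finite sum of finite products of Toeplitz operators. Axler and Zheng \cite{AZ} proved that $\|S\|_e=0$ as soon as $\tilde S(z)\to0$, or $\|Sk_z\|\to0$, as $z\to\partial\DD$. Their theorem gives no information when these quantities are merely small. They also record an observation of Engli\v s that rules out the obvious guess: $\|S\|_e$ is not comparable to $\limsup|\tilde S|$.

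We determine the correct estimates, up to constant factors, for products of each length $n\ge2$. The Berezin transform turns out to control the essential norm only logarithmically. The exact rate depends on $n$, and from $n=3$ on it contains a triple logarithm that cannot be removed.

The results are stated and compared with earlier work in Section~2. The tools are collected in Section~3, and the proofs are completed in Section~4.

\section{Discussion of the Theorem}

Let $\B_n$ be the set of finite sums
\[
\sum_i c_i\,T_{u_{i1}}\cdots T_{u_{in}},\qquad\text{where }\sum_i|c_i|\le1\text{ and }\|u_{ij}\|_\infty\le1 .
\]
Since $T_1=I$, we have $\B_n\subset\B_{n+1}$. The operators in the theorem of Axler and Zheng are exactly the multiples of members of these sets. For $\eps>0$ define
\begin{align*}
\omega_n(\eps)&=\sup\bigl\{\|S\|_e: S\in\B_n,\ \limsup_{z\to\partial\DD}|\tilde S(z)|\le\eps\bigr\},\\
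\omega_n^*(\eps)&=\sup\bigl\{\|S\|_e: S\in\B_n,\ \limsup_{z\to\partial\DD}\|Sk_z\|\le\eps\bigr\}.
\end{align*}
The sign $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $n$.

\begin{theorem}\label{main}
Let $n\ge2$, let $\eps>0$ be sufficiently small (depending on $n$), and put $L=\log(1/\eps)$. Then:
\begin{itemize}
\item[\rm(a)] $\omega_2(\eps)\asymp 1/L$;
\item[\rm(b)] $\omega_n(\eps)\asymp\dfrac{(\log L)^{(n-2)/2}\,\log\log L}{L}$ if $n\ge3$;
\item[\rm(c)] $\omega_n^*(\eps)\asymp\sqrt\eps\,L^{(n-2)/4}$.
\end{itemize}
The same is true if, in the definitions of $\omega_n$ and $\omega_n^*$, the essential norm is replaced by the norm and $\limsup$ is replaced by the supremum over $\DD$.
\end{theorem}

Letting $\eps\to0$ recovers the compactness criteria of \cite{AZ}. Part (a) applies to semicommutators and commutators of Toeplitz operators, and hence to products $H_u^*H_v$ of Hankel operators. It also applies to $T_fT_{\bar g}$ with $f,g$ in the unit ball of $H^\infty$. This operator has Berezin transform $f\bar g$, so
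\[
\|T_fT_{\bar g}\|\le\frac{C}{\log(1/\|fg\|_\infty)} .
\]
We will see that these single products are already extremal in (a).

Here is the earlier work closest to ours. Engli\v s \cite{En} extended the theorem of \cite{AZ} to bounded symmetric domains. Su\'arez \cite{Su} extended it to the \emph{Toeplitz algebra}, the norm closure of the sums of products, on the ball; see \cite{MSW} for standard weights and \cite{Xia} for the structure of this algebra. More recently, Looi \cite{Lo} showed that the criterion fails for bounded Toeplitz operators with integrable symbols. Li and Wang \cite{LW} showed that for radial doubling weights it holds for single Toeplitz operators but can fail for products. Essential norm estimates appear in \cite{Su,MSW,MW,IMW}. They are expressed through limit operators, or through off-diagonal values $\ip{Sk_z,k_w}$, rather than through the size of $\tilde S$ alone. We know of no earlier rate for sums of products.

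The rate in Theorem~\ref{main} nearly survives perturbation in norm.

\begin{theorem}\label{stable}
Let $0<a<1$. Suppose $A$ is an operator on $L^2_a$ with $\|A\|\le1$ and $\limsup_{z\to\partial\DD}|\tilde A(z)|\le e^{-L}$, where $L\ge3$. If $b\ge1$ and $S\in b\B_n$, then
\[
\|A\|_e\le C_a\|A-S\|+C_{a,n}\,b\,L^{-a}.
\]
\end{theorem}

Because $C_a$ does not depend on $n$ or $b$, we may let $L\to\infty$ and then $S\to A$. Thus Theorem~\ref{stable} is a quantitative form of Su\'arez's compactness theorem on the Hilbert space $L^2_a$. By Theorem~\ref{main} it is false for $a>1$, and for $a=1$ when $n\ge3$.

The three factors in (b) have different origins. Continuing $\tilde S$ analytically off the diagonal is a classical device, and the two-constants theorem shows that smallness propagates to hyperbolic distance about $2\log L$. This accounts for $1/L$. Each Toeplitz factor other than the first and last contributes $\sqrt{\log L}$, in analogy with the growth of integral means of Bloch functions \cite{CM,Ma}. Finally, with three or more factors our cancellation estimate (Lemma~\ref{close}) allows frequency shifts in one direction only, and this costs $\log\log L$. The examples show that this last loss is real. They use Fournier's variant \cite{Fo} of the Rudin--Shapiro polynomials. The proof of Theorem~\ref{stable} uses radial multipliers in the manner of De Canni\`ere and Haagerup \cite{DH}.

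We treat only the unweighted disk, and we do not track how the constants depend on $n$. The upper bounds for $n=2$ also hold for $n=1$, but we do not claim that they are sharp there.

\section{Some Lemmas}

Throughout, $n\ge2$ and $\alpha=(n-2)/2$. The letters $c$ and $C$ denote positive constants that may depend on $n$, and $d$ is the hyperbolic distance of curvature $-1$.

The first lemma shows that the two versions of Theorem~\ref{main} are equivalent. In it, $q_S(z)$ stands for either $|\tilde S(z)|$ or $\|Sk_z\|$.

\begin{lemma}\label{transfer}
Let $S\in\B_n$ and $\delta>0$.
\begin{itemize}
\item[\rm(a)] There is $S'\in\B_n$ with $S-S'$ compact and $\sup q_{S'}\le\limsup q_S+\delta$.
\item[\rm(b)] There is $S'\in\B_n$ with $\|S'\|_e\ge\|S\|$ and $\limsup q_{S'}\le\sup q_S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi_z(w)=(z-w)/(1-\bar zw)$ and $U_zf=(f\circ\varphi_z)\varphi_z'$. Then $U_z$ is a self-adjoint unitary operator, $U_z1=-k_z$, and $U_zT_uU_z=T_{u\circ\varphi_z}$. Suppose $S'$ is obtained by replacing each symbol $u$ of $S$ by a symbol $u'$ with $|u'|\le1$. Conjugating by $U_z$, telescoping, and using the boundedness of $P$ on $L^4$, we get
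\begin{equation}\label{L4}
\|(S-S')k_z\|\le C\max_u\|(u-u')\circ\varphi_z\|_4 .
\end{equation}

For (a), take $u'=\chi u$, where $0\le\chi\le1$, $\chi=0$ on a large disk, $\chi=1$ off a compact set, and $\chi$ has a small hyperbolic Lipschitz constant $\kappa$. Then $S-S'$ is compact. Since $d(0,\cdot)\in L^4$, comparing $\chi u$ with $\chi(z)u$ in \eqref{L4} gives $\|S'k_z-\chi(z)^nSk_z\|\le C\kappa$ for all $z$. This proves (a).

For (b), choose points $z_j$ such that the hyperbolic disks with center $z_j$ and radius $2j$ are disjoint. Put $\chi_j=(1-d(\cdot,z_j)/j)_+$ and $u'=\sum_j\chi_j\,(u\circ\varphi_{z_j})$. By \eqref{L4},
\[
\sup_{d(z,z_j)\le3j/2}\|S'k_z-\chi_j(z)^nU_{z_j}SU_{z_j}k_z\|\to0\quad\text{as }j\to\infty,
\]
while $\|S'k_z\|\to0$ as $z\to\partial\DD$ outside these smaller disks. Hence $\limsup q_{S'}\le\sup q_S$. Also $u'\circ\varphi_{z_j}\to u$ pointwise and $U_{z_j}\to0$ weakly. Therefore $U_{z_j}(S'+K)U_{z_j}\to S$ strongly for each compact $K$, and so $\|S'\|_e\ge\|S\|$.
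\end{proof}

From now on we work on the upper half-plane $\HH$ with Lebesgue measure. The Cayley transform preserves $\B_n$ and all the quantities above. With $w=x+iy$ and $z=x'+iy'$, we have
\[
K_z(w)=\frac{-1}{\pi(w-\bar z)^2},\qquad
\rho=\rho(w,z):=\frac{|w-\bar z|}{2\sqrt{yy'}}=\cosh\frac{d(w,z)}2=|\ip{k_z,k_w}|^{-1/2}.
\]
For a bounded operator $S$, put $G(w,z)=(SK_z)(w)/K_z(w)$. This function is analytic in $w$ and $\bar z$, and $G(z,z)=\tilde S(z)$. Conjugating $S$ by the unitary operator of a M\"obius map composes $G$ with that map in both variables.

\begin{lemma}\label{point}
If $S\in\B_n$, then $|G|\le C\log^n(2\rho)$. Suppose now that $S$ is a bounded operator with $|\tilde S|\le e^{-L}$ everywhere, where $L\ge1$.
\begin{itemize}
\item[\rm(a)] If $\|S\|\le1$, then $|G|\le4\rho^2e^{-L/(\pi\rho)}$.
\item[\rm(b)] If $S\in\B_n$, then $|G|\le C\log^n(4\rho)\,e^{-L/(\pi\rho)}$.
\item[\rm(c)] If $S\in\B_2$, then $|G|\le C\log^2(2+\rho/L)\,e^{-c_0L/\rho}$, where $c_0>0$ is an absolute constant.
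\end{itemize}
\end{lemma}

\begin{proof}
For the first assertion we may pass to the disk and take $z=0$, where $G(\cdot,0)=S1$. Now apply $n$ times the standard estimate
\[
\int_\DD\frac{\log^k(2/(1-|a|))}{|1-w\bar a|^2}\,dA(a)\le C\log^{k+1}\frac2{1-|w|}.
\]

Next let $Z$ be analytic in $w$ and $\bar z$, with $|Z(z,z)|\le e^{-L}$ and $|Z|\le m(\rho)$, where $m\ge1$ is increasing. We claim that
\begin{equation}\label{twoc}
|Z|\le m(2\rho)\,e^{-L/(\pi\rho)}.
\end{equation}
A M\"obius map moves any pair of points to $(i\zeta,i\bar\zeta)$ with $\vartheta=\arg\zeta\in[0,\pi/2)$, and then $\rho=1/\cos\vartheta$. Define $\vartheta'\in(\vartheta,\pi/2)$ by $\cos\vartheta'=1/(2\rho)$, so that $\vartheta'-\vartheta\ge1/(2\rho)$. The three-lines theorem for $Z(i\zeta,i\bar\zeta)$ in the sector $0\le\arg\zeta\le\vartheta'$ gives \eqref{twoc}. Parts (a) and (b) follow.

For (c), put $H=(w-\bar z)^2\partial_w\partial_{\bar z}G$, which transforms in the same way as $G$. We first show that $|H|\le C\rho^2$. Take $S=T_uT_v$ on the disk and $z=0$, and let $T_\zeta$ be multiplication by the coordinate function. Then
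\[
\tfrac12\partial_{\bar z}G(\cdot,0)=[S,T_\zeta]1=T_u[T_v,T_\zeta]1+[T_u,T_\zeta]T_v1 .
\]
The kernel of $[T_v,T_\zeta]$ is $(a-w)v(a)(1-w\bar a)^{-2}$, which is at most $|1-w\bar a|^{-1}$ in modulus. So this commutator maps $L^4$ boundedly into $L^\infty$, and the same holds with $u$ in place of $v$. Since $P$ maps $L^\infty$ into the Bloch space, $\partial_{\bar z}G(\cdot,0)$ has bounded Bloch norm. This is the asserted bound on $H$.

By (b), Cauchy's estimates and invariance, $H$ and $y\,\partial_wG$ are $O(e^{-cL})$ on the diagonal. Thus \eqref{twoc} gives $|H|\le C\rho^2e^{-cL/\rho}$. We may assume that $w=ie^d$ and $z=i$. The function $g(s,t)=G(ie^s,ie^t)$ satisfies $|\partial_s\partial_tg|\le C\exp(-cL/\cosh\frac{s-t}2)$. Integrating over the triangle $0\le t\le s\le d$, and using $\cosh\frac{d-p}2\le2\rho e^{-p/2}$ for $0\le p\le d$, we obtain
\[
|G(w,z)|\le C(1+d)e^{-cL}+C\int_0^\infty p\,\exp\bigl(-c(L/\rho)e^{p/2}\bigr)\,dp .
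\]
Both terms satisfy the bound in (c).
\end{proof}

The next four lemmas use the Fourier transform in $x$. We regard a function $\Phi$ on $\HH$ as a map $y\mapsto\Phi(y)\in L^2(\RR)$. Put $D=-i\,d/dx$ and $e_y(t)=t_+e^{-yt}$. Then
\begin{equation}\label{Pform}
(P\Phi)(y)=2\int_0^\infty e_{y+y'}(D)\Phi(y')\,dy',\qquad
\|(P\Phi)(y)\|\le\int_0^\infty\frac{\|\Phi(y')\|}{y+y'}\,dy'.
\end{equation}
For $f\in L^2(\RR)$ with compact spectrum, define $(Ef)(y)=e_y(D)f$. Then $Ef\in L^2_a$ and $\|Ef\|^2=\frac12\ip{D_+f,f}$. For real $\eta$, define $E_\eta$ and $P_\eta$ by the same formulas with $D-\eta$ in place of $D$. Each $P_\eta$ is an orthogonal projection. Put
\[
\sigma_\eta(f,g)=\ip{SE(e^{-i\eta x}f),E(e^{-i\eta x}g)},\qquad\sigma=\sigma_0 .
\]
If $S=T_{u_1}\cdots T_{u_n}$, then
\begin{equation}\label{prod}
\sigma_\eta(f,g)=\ip{u_1P_\eta u_2P_\eta\cdots P_\eta u_nE_\eta f,\,E_\eta g}.
\end{equation}

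Below, $M$ and $N$ range over $2^{\mathbb Z}$. The functions $f=f_M$ and $g=g_N$ have smooth Fourier transforms with compact support in $(M,2M)$ and $(N,2N)$, respectively. We always consider finite families with $\sum\|f_M\|^2\le1$ and $\sum\|g_N\|^2\le1$. By the Paley--Wiener theorem,
\begin{equation}\label{blocks}
\|S\|\le2\sup\sum_{M,N}\frac{|\sigma(f_M,g_N)|}{\sqrt{MN}},
\end{equation}
where the supremum is over all such families.

A \emph{chain of order $k$ over $f$} is a function $u_kP\cdots u_1Pu_0Ef$ with all $|u_j|\le1$. For $Y>0$ put
\[
[\Phi]_Y=\int_0^\infty\|\Phi(y)\|\,(1+y/Y)^{-1/4}\,dy .
\]

\begin{lemma}\label{chain}
If $\Phi$ is a chain of order $k\le n$ over $f_M$, then $[\Phi]_Y\le C\log^{k/2}(2+MY)\,\|f_M\|$.
\end{lemma}

\begin{proof}
We may assume that $M=1$, $\|f_M\|=1$ and $Y\ge1$. Since $[\Phi]_Y\le C\sum_{j\ge0}2^{-j/4}\int_0^{2^jY}\|\Phi(y)\|\,dy$, it suffices to bound $\int_0^Y\|\Phi(y)\|\,dy$ for all $Y\ge1$. The case $k=0$ is clear.

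Let $\Phi=uP\Psi$, where $\Psi$ has order $k-1$. The integral over $(0,1)$ is at most $\|\Phi\|\le1$. Split $\Psi=\Psi_1+\Psi_2$, with $\Psi_1$ supported in $y\le Y$ and $\Psi_2$ in $y>Y$. Because $\int_0^\infty4e_{y+y'}(t)^2y\,dy\le1$, the inequalities of Cauchy--Schwarz and Minkowski give
\[
\int_1^Y\|(P\Psi_1)(y)\|\,dy\le\sqrt{\log Y}\,\Bigl(\int_0^\infty\|(P\Psi_1)(y)\|^2y\,dy\Bigr)^{1/2}\le C\sqrt{\log Y}\,[\Psi]_Y .
\]
By \eqref{Pform}, $\int_0^Y\|(P\Psi_2)(y)\|\,dy\le C[\Psi]_Y$. The lemma follows by induction.
\end{proof}

Let $\gamma(t)=\min(|t|,1/|t|)$, and for $\eta\ne0$ define
\[
Q_\eta\Phi=\int_0^\infty\|\gamma(D/\eta)^{1/4}\Phi(y)\|\,(1+|\eta|y)^{-1/4}\,dy .
\]

\begin{lemma}\label{diff}
\begin{itemize}
\item[\rm(a)] $\|(E_\eta-E)f_M\|\le|\eta|M^{-1/2}\|f_M\|$.
\item[\rm(b)] $\|(P_\eta-P)\Phi\|\le C|\eta|^{1/2}[\Phi]_{1/|\eta|}$. If $\eta>0$, then $\|(P_\eta-P)\Phi\|\le C\eta^{1/2}Q_\eta\Phi$.
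\item[\rm(c)] If $\eta>0$, then $|\ip{(P-2P_\eta+P_{2\eta})\Phi,\Psi}|\le C|\eta|\,Q_\eta\Phi\,Q_\eta\Psi$. If $\eta<0$, the same holds after adding $C\eta^2\iint(y+y')\|\Phi(y')\|\,\|\Psi(y)\|\,dy\,dy'$ on the right.
\end{itemize}
\end{lemma}

\begin{proof}
With the convention $0/0=0$, a calculation gives
\[
\int_0^\infty|e_y(t-\eta)-e_y(t)|^2\,dy=\frac{(t_+-(t-\eta)_+)^2}{2(t_++(t-\eta)_+)} .
\]
This implies (a). The right side is at most $|\eta|$, and it is at most $\eta\gamma(t/\eta)$ when $\eta>0$. The integral over $(y',\infty)$ is also at most $C/y'$, because $e_y\le1/y$. For $\eta>0$ that integral is therefore at most $C\eta\,\gamma(t/\eta)^{1/2}(1+\eta y')^{-1/2}$, and for $\eta<0$ it is at most $C|\eta|(1+|\eta|y')^{-1/2}$. Now (b) follows from \eqref{Pform} and Minkowski's inequality.

For (c), let $\delta(t)=e_a(t)-2e_a(t-\eta)+e_a(t-2\eta)$, where $a=y+y'$. We have $\delta(t)=0$ for $t<-4|\eta|$. For $t>4|\eta|$ we have $|\delta(t)|\le C\eta^2/t$, because $|e_a''(t)|\le C/t$. For the remaining $t$ we use $|\delta(t)|\le|\delta(0)|+4|t|$, where $\delta(0)=0$ if $\eta>0$ and $|\delta(0)|\le2a\eta^2$ if $\eta<0$. Also $|\delta|\le C/a$. Together these bounds give
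\[
|\delta(t)|\le C|\eta|\,\gamma(t/\eta)^{1/2}(1+|\eta|y)^{-1/4}(1+|\eta|y')^{-1/4}+C|\delta(0)|,
\]
and (c) follows from \eqref{Pform}.
\end{proof}

Call the pair $(M,N)$ \emph{$\theta$-close} if $|\theta|\sqrt{MN}\le\frac14\min(M,N)$. The following lemma is the main estimate.

\begin{lemma}\label{close}
Let $S\in\B_n$. Suppose that $0<\theta\le\frac14$, or that $n=2$ and $0<|\theta|\le\frac14$. Then, with $\eta=\theta\sqrt{MN}$,
\[
\sum_{\theta\text{-close}}\frac{|(\sigma-2\sigma_\eta+\sigma_{2\eta})(f_M,g_N)|}{\sqrt{MN}}\le C|\theta|\log^\alpha\frac1{|\theta|}.
\]
\end{lemma}

\begin{proof}
We may assume that $S$ is a single product. Put $\ell=\log(1/|\theta|)$. We must show that the numerators, divided by $|\eta|$, have sum at most $C\ell^\alpha$.

For close pairs, $\theta^2\max(M,N)\le|\eta|\le\frac14\min(M,N)$. When one of $M,N$ is fixed, $\eta$ runs through a geometric progression. This has two consequences. First, let $\Phi_M$ be a chain of order $k$ over $f_M$ that does not depend on $N$. Since $\sum_N\gamma(t/\eta)^{1/2}\le C$, Minkowski's inequality and Lemma~\ref{chain} give
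\begin{equation}\label{square}
\sum_N(Q_\eta\Phi_M)^2\le C[\Phi_M]_{1/(\theta^2M)}^2\le C\ell^k\|f_M\|^2 .
\end{equation}
The same holds for chains over $g_N$. Second, the matrices with entries $(|\eta|/M)^{1/2}$ and $(|\eta|/N)^{1/2}$ have bounded row and column sums over close pairs. Thus
\begin{equation}\label{edge}
\sum_{\theta\text{-close}}\bigl((|\eta|/M)^{1/2}+(|\eta|/N)^{1/2}\bigr)\|f_M\|\,\|g_N\|\le C .
\end{equation}

The right side of \eqref{prod} contains $n+1$ factors that depend on $\eta$: the two \emph{outer} factors $E_\eta$ and the $n-1$ \emph{inner} factors $P_\eta$. Write each as its value at $0$ plus a difference. Expand, and group the terms by the first and last places at which a difference occurs. Do the same for $2\eta$. Then $\sigma-2\sigma_\eta+\sigma_{2\eta}$ becomes a bounded number of terms of two kinds. A term of the first kind contains one second difference. A term of the second kind contains two first differences, with step $\eta$ or $2\eta$, separated by a contraction. In both kinds, the factors between a difference and the nearer end do not depend on $\eta$. There are four cases.

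\emph{An inner second difference.} It pairs a chain over $f_M$ with a chain over $g_N$, and the two orders add up to $n-2$. Lemma~\ref{diff}(c), the Cauchy--Schwarz inequality and \eqref{square} give the bound $C\ell^\alpha$. If $\eta<0$, then both orders are $0$. The additional term is then at most $C\eta^2(M^{-1}+N^{-1})\|f_M\|\,\|g_N\|$, which is covered by \eqref{edge}.

\emph{Two inner first differences.} Here $n\ge3$, so $\eta>0$. The orders of the two chains add up to less than $n-2$. Use the second part of Lemma~\ref{diff}(b), the inequality $Q_{2\eta}\le CQ_\eta$, and \eqref{square}.

\emph{Two first differences, at least one of them outer.} An inner difference acts on a chain of order at most $n-2$. By Lemmas \ref{chain} and \ref{diff}(a),(b), the term is at most $C|\eta|\ell^\alpha$ times the summand in \eqref{edge}.

\emph{An outer second difference.} By symmetry, let it act on $f_M$. The term is $\ip{(E-2E_\eta+E_{2\eta})f_M,\bar u_nP\Psi}$, where $\Psi$ is a chain of order $n-2$ over $g_N$. For $t\ge M/2$ we have $|e_y''(t)|\le Cye^{-My/4}$. By \eqref{Pform}, the term is at most
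\[
C\eta^2\|f_M\|\iint\frac{ye^{-My/4}}{y+y'}\|\Psi(y')\|\,dy\,dy'\le C\frac{\eta^2}M\|f_M\|\,[\Psi]_{1/M}\le C\frac{\eta^2}M\ell^\alpha\|f_M\|\,\|g_N\|.
\]
This too is covered by \eqref{edge}.
\end{proof}

The pairs that are not close can be absorbed into $\|S\|$.

\begin{lemma}\label{far}
If $S\in\B_n$ and $\theta>0$ is sufficiently small, then
\[
\|S\|\le C\theta\log^\alpha\frac1\theta+4\sup\sum_{\theta\text{-close}}\frac{|\sigma(f_M,g_N)|}{\sqrt{MN}} .
\]
\end{lemma}

\begin{proof}
Let $0<\eta\le N$ and $f^\eta=D(D+\eta)^{-1}f$, so that $E_{-\eta}f^\eta=e^{-\eta y}Ef$. This function has norm at most $CM\eta^{-1/2}\|f\|$, and $\|E_{-\eta}g\|\le C\sqrt N\|g\|$. Hence
\[
|\sigma_{-\eta}(f^\eta,g)|\le CM\sqrt{N/\eta}\,\|S\|\,\|f\|\,\|g\|.
\]

We compare this with $\sigma(f,g)$, one product at a time. In \eqref{prod}, replace $E_{-\eta}g$ by $Eg$, then replace the factors $P_{-\eta}$ by $P$ from left to right, and finally remove $e^{-\eta y}$. Each step makes an error of at most $\|Ef\|\le\sqrt M\|f\|$ times one of
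\[
\|(E_{-\eta}-E)g\|,\qquad\|(P_{-\eta}-P)\Psi\|,\qquad\|(1-e^{-\eta y})P\Psi\|,
\]
where $\Psi$ is a chain over $g$ of order at most $n-2$. The first is at most $\sqrt\eta\|g\|$. The others are at most $C\sqrt\eta\,[\Psi]_{1/\eta}$, by Lemma~\ref{diff}(b) and by \eqref{Pform} respectively. Lemma~\ref{chain} now gives
\[
\frac{|\sigma(f,g)|}{\sqrt{MN}}\le C\Bigl(\sqrt{M/\eta}\,\|S\|+\sqrt{\eta/N}\,\log^\alpha(2+N/\eta)\Bigr)\|f\|\,\|g\|.
\]

Suppose $r=\sqrt{M/N}<4\theta$. Take $\eta=b^2r\theta N$, where $b$ is a large constant and $2b\theta\le1$. The expression in parentheses is at most $b^{-1}\sqrt{r/\theta}\,\|S\|+Cb\sqrt{r\theta}\log^\alpha(1/r)$. Sum over the geometric progression of values of $r$, and treat the pairs with $M>N$ by passing to $S^*$. The pairs that are not close then contribute at most $Cb^{-1}\|S\|+Cb\,\theta\log^\alpha(1/\theta)$ to the sum in \eqref{blocks}. Choose $b$ so that $Cb^{-1}\le\frac14$.
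\end{proof}

The last four lemmas are for the examples. Write $\hat\psi(s)=\int\psi(t)e^{its}\,dt$, and similarly for measures. Each $F\in L^2_a$ equals $\hat h$ for some $h$ supported in $(0,\infty)$, and $\|F\|^2=\pi\int|h(t)|^2\,dt/t$. We call $h$ the \emph{density} of $F$. The operator $m(D)$ multiplies the density by $m$. For $a\ge0$ let $V_a=T_{e^{iaz}}$. Then $V_a$ sends $h(t)$ to $h(t-a)$, and $V_a^*$ sends $h(t)$ to $t\,h(t+a)/(t+a)$.

Let $\|\cdot\|_{[k]}$ be the gauge of the norm closure of $\B_k$. It dominates the operator norm, it decreases with $k$, and $\|SS'\|_{[k+l]}\le\|S\|_{[k]}\|S'\|_{[l]}$.

Suppose $\psi$ is continuous, vanishes on $(-\infty,-\min(a,b)]$, and has a second derivative that is a finite measure, of total variation $\|\psi''\|$. Define
\[
W(a,b,\psi)=\int V_{a+t}V_{b+t}^*\,d\psi''(t),\qquad W_\psi=W(0,0,\psi).
\]
This is a Bochner integral, since $V_tV_t^*=(1-t/D)_+$ is norm continuous for $t>0$. If $F$ has density $h$, then $W(a,b,\psi)F$ has density
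\begin{equation}\label{Wact}
\psi(t)\,h(b+t)/(b+t)\quad\text{at the point }a+t .
\end{equation}
In particular, $W_\psi=\psi(D)/D$. Analytic Toeplitz factors on the right, and their adjoints on the left, merge with neighboring symbols. Therefore
\begin{equation}\label{Wcost}
\|T_uW(a,b,\psi)T_v\|_{[2]}\le\|u\|_\infty\|v\|_\infty\|\psi''\|.
\end{equation}

For a finite sum $F=\sum c_ae^{iaz}$ with positive frequencies $a$, let $|F|_1=\sum|c_a|$, and let $T'_F$ be the Toeplitz operator with symbol $-2iyF'(z)$. By \eqref{Pform},
\begin{equation}\label{Tprime}
T'_F=\sum c_aV_a\,\frac a{a+D},\qquad\|T'_F\|_{[1]}\le2\sup y|F'(z)|.
\end{equation}
If $F$ has frequencies in $[a/2,a]$, then Bernstein's inequality and the maximum principle give $|F'(z)|\le ae^{-ay/2}\|F\|_\infty$. Consequently,
\begin{equation}\label{lac}
\Bigl\|T'_{\sum F_j}\Bigr\|_{[1]}\le C\max_j\|F_j\|_\infty\quad\text{if each $F_j$ has frequencies in $[4^ja/2,4^ja]$}.
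\end{equation}

The construction in the next lemma is Fournier's \cite{Fo}.

\begin{lemma}\label{RS}
Let $R$ be a positive integer and $X=4^R$. For $i\ge1$ there are finite exponential sums $B_i$, with integer frequencies in $[X^{2i-1},X^{2i}]$, such that
\[
\|B_i\|_\infty\le2,\qquad|B_i|_1\le e^{\sqrt R},\qquad\|T'_{B_i}\|_{[1]}\le CR^{-1/2}.
\]
Moreover, the squared moduli of the coefficients of $B=B_1\cdots B_{n-2}$ have sum at least $1$. (If $n=2$, then $B=1$.)
\end{lemma}

\begin{proof}
On $|\zeta|=1$, let $p_0=1$, $q_0=0$, and
\[
p_k=p_{k-1}-R^{-1/2}\zeta^{4^k}\overline{q_{k-1}},\qquad q_k=q_{k-1}+R^{-1/2}\zeta^{4^k}\overline{p_{k-1}} .
\]
Then $|p_k|^2+|q_k|^2=(1+1/R)^k$, and the terms added at step $k$ have exponents in $[\frac34 4^k,4^k]$. Hence $q_R$ is a polynomial of degree at most $X$, with $q_R(0)=0$ and $|q_R|\le2$. Its coefficient of $\zeta^{4^k}$ is $R^{-1/2}$ for $1\le k\le R$, and the moduli of all its coefficients have sum at most $(1+R^{-1/2})^R$.

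Put $B_i(z)=q_R(\exp(iX^{2i-1}z))$, where the $i$ in the exponent of $X$ is the index. The bound on $T'_{B_i}$ follows from \eqref{lac}. The last assertion holds because each frequency of $B$ is a sum of frequencies of the $B_i$ in only one way.
\end{proof}

\begin{lemma}\label{replace}
Let $X\ge2$ and $k\le n$. Suppose $F_0$ has frequencies at least $X$. Suppose that for $1\le i\le k$, the frequencies of $F_i$ are at least $\frac X2(1+s_i)$, where $s_i$ is the sum of the largest frequencies of $F_1,\dots,F_{i-1}$. Let $\psi$ vanish on $(-\infty,0]$, with $\psi$ and $\psi'$ tending to $0$ at infinity. Then
\[
\bigl\|T'_{F_k}\cdots T'_{F_1}W_\psi(T'_{F_0})^*-T_{F_k\cdots F_1}W_\psi T_{F_0}^*\bigr\|_{[2]}\le\frac CX\prod_i|F_i|_1\int(1+t)^2\,|d\psi''|.
\]
The same holds with the factors involving $F_0$ omitted.
\end{lemma}

\begin{proof}
We may assume that $F_i=e^{ia_iz}$. By \eqref{Tprime}, the difference equals $W(a_1+\dots+a_k,a_0,(r-1)\psi)$, where
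\[
r(t)=\frac{a_0}{a_0+t}\prod_{i=1}^k\frac{a_i}{a_1+\dots+a_i+t}.
\]
For $t\ge0$ we have $|r-1|\le C(1+t)/X$ and $|r'|+|r''|\le C/X$. Also $\int(|\psi|+|\psi'|)\le C\int(1+t)^2|d\psi''|$. Now apply \eqref{Wcost}. The proof without $F_0$ is the same.
\end{proof}

\begin{lemma}\label{profile}
For each positive integer $J$ there is a function $v$, supported in $[15,31]$ and with $\|v\|_\infty\le e^{CJ}$, such that the functions
\[
\psi_1(t)=2t_+^2\int v(y)e^{-2ty}\,dy,\qquad\psi_0(t)=(J-|t|)_++\psi_1(t)
\]
satisfy $|\hat\psi_0(s)|\le1$ for all complex $s$ with $|s|\le2$.
\end{lemma}

\begin{proof}
We have
\[
\hat\psi_0(s)=\frac{2-2\cos Js}{s^2}+4\int\frac{v(y)\,dy}{(2y-is)^3}.
\]
Choose an entire function $h$ with $h''=-(2-2\cos Js)/s^2$ and $|h|\le e^{CJ}$ for $|s|\le12$. For a positive integer $I$, put $b_j=30(1+j/I)$ and $\Pi(s)=\prod_{j=0}^I(1-is/b_j)$. Let $p$ be the Taylor polynomial of degree $I$ of $h\Pi$. Cauchy's estimates on $|s|=12$ give
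\[
|h-p/\Pi|\le e^{CJ}(1.4/0.9)^{I+1}4^{-I}\le2e^{CJ}2^{-I}\qquad\text{for }|s|\le3 .
\]
We can write $p/\Pi=\sum_jc_j/(b_j-is)$. Here $|c_j|\le e^{CJ}C^I$, because
\[
\prod_{l\ne j}|1-b_j/b_l|\ge j!\,(I-j)!\,(2I)^{-I}\ge(4e)^{-I}.
\]
Take $I$ to be a large constant multiple of $J$ and differentiate twice. This gives
\[
\Bigl|\frac{2-2\cos Js}{s^2}-2\sum_j\frac{c_j}{(b_j-is)^3}\Bigr|\le\frac12\qquad\text{for }|s|\le2 .
\]
Finally, replace $(b_j-is)^{-3}$ by the mean of $(2y-is)^{-3}$ over $b_j\le2y\le b_j+e^{-C'J}$, with $C'$ a large constant. This defines $v$.
\end{proof}

Fix a Schwartz function $\kappa$ such that $\hat\kappa=1$ on $[-1,1]$ and $\hat\kappa=0$ off $[-\frac32,\frac32]$.

\begin{lemma}\label{filter}
For $\lambda\ge5$ there is $\kappa_\lambda\in L^1(\RR)$, vanishing on $(-\infty,-\lambda)$, such that $\|\kappa_\lambda-\kappa\|_1\le C\lambda^{-2}$ and
\[
|1-\hat\kappa_\lambda(ir)|\le Ce^{2\lambda r-\lambda/(2r)}\qquad\text{for all }r>0 .
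\]
\end{lemma}

\begin{proof}
Let $\Theta(s)=(s+i)s^{-2}\exp\bigl(i\lambda(s+\frac1{2s})\bigr)$ and $h=(1-\hat\kappa)\Theta$. Then $\|h\|_2\le C$; write $h=\hat m$. For $|s|\ge1$ and $t\le1$, the phase $\lambda(s+\frac1{2s})-ts$ has derivative at least $(\lambda+|t|)/4$. Each integration by parts in the formula for $m(t)$ therefore gains a factor $C|s|^{-1}(\lambda+|t|)^{-1}$. So on $t<1$, the function $m$ and each of its derivatives is $O((\lambda+|t|)^{-l})$ for every $l$.

Multiply $m$ by a smooth function that is $1$ for $t\le0$ and $0$ for $t\ge\frac12$, and let $h_-$ be the transform of the product. Every Schwartz seminorm of $h_-$ is $O(\lambda^{-3})$, and $h_+=h-h_-$ is bounded in the Hardy space $H^2(\HH)$. Define
\[
\hat\kappa_\lambda=\hat\kappa+h_-/\Theta=1-h_+/\Theta .
\]
On $\RR$ we have $|1/\Theta|\le|s|$ and $|(1/\Theta)'|\le C\lambda(1+|s|)$. Thus $h_-/\Theta$ and its derivative have $L^2$ norm $O(\lambda^{-2})$, which gives $\|\kappa_\lambda-\kappa\|_1\le C\lambda^{-2}$. Next,
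\[
e^{i\lambda s}\hat\kappa_\lambda(s)=e^{i\lambda s}-h_+(s)\,\frac{s^2}{s+i}\,e^{-i\lambda/(2s)} .
\]
The right side belongs to $(s+i)H^2$ and has boundary values in $L^2$, so it belongs to $H^2$. Hence $\kappa_\lambda$ vanishes on $(-\infty,-\lambda)$ and the identity persists in $\HH$. The last estimate follows because $|h_+(ir)|\le Cr^{-1/2}$.
\end{proof}

\section{The Proof}

By Lemma~\ref{transfer}, it suffices to prove the version of Theorem~\ref{main} with norms and suprema. We prove the three upper bounds, then the three lower bounds, and then Theorem~\ref{stable}.

\medskip
\textsc{Upper bounds in Theorem~\ref{main}.}
We use Lemma~\ref{far} and the identity
\begin{equation}\label{split}
\sigma=(\sigma-2\sigma_\eta+\sigma_{2\eta})+2\sigma_\eta-\sigma_{2\eta},\qquad\eta=\theta\sqrt{MN},
\end{equation}
averaged over $\theta$. Lemma~\ref{close} handles the first term. It remains to estimate the averages of $\sigma_{k\eta}$ for $k=1,2$.

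For any $y'>0$ we have $Ef=\frac12\int(e^{y'D}f)(x')K_{x'+iy'}\,dx'$, and similarly with $e^{-i\eta x}f$ in place of $f$. Hence, for a compactly supported measure $\nu$ and any $y,y'>0$,
\begin{equation}\label{kernel}
\int\sigma_\eta(f,g)\,d\nu(\eta)=\frac14\iint\hat\nu(w-\bar z)\,(SK_z)(w)\,(e^{y'D}f)(x')\,\overline{(e^{yD}g)(x)}\,dx\,dx'.
\end{equation}
We take $y=h/N$ and $y'=h/M$ with $h\ge1$. The operators $e^{y'D}$ and $e^{yD}$ then increase the norms of $f$ and $g$ by a factor of at most $e^{2h}$. Put
\[
s=w-\bar z,\qquad r=\frac{|s|\sqrt{MN}}L,\qquad\xi=\frac{(x-x')\sqrt{MN}}L .
\]
Then $|\xi|\le r$ and $\rho=Lr/(2h)$. If $|G|\le m(r)$, the Schur test gives
\begin{equation}\label{low}
\frac1{\sqrt{MN}}\Bigl|\int\sigma_\eta(f,g)\,d\nu(\eta)\Bigr|\le\frac{e^{4h}}L\,\|f\|\,\|g\|\int_\RR|\hat\nu(s)|\,\frac{m(r)}{r^2}\,d\xi .
\end{equation}

\emph{Part} (b). Suppose $S\in\B_n$ and $|\tilde S|\le e^{-L}$. Let $h=\lceil(n+1)\log\log L\rceil$ and $C_0=20e^5$. Let $\theta$ be $C_0/L$ times the sum of $h$ independent random variables, each uniform on $[1,2]$. Then $\theta_0/2\le\theta\le\theta_0$, where $\theta_0=2C_0h/L$. If $\nu$ is the law of $k\theta\sqrt{MN}$, then
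\[
|\hat\nu(s)|\le\min\bigl(1,2/(C_0r)\bigr)^h .
\]
By Lemma~\ref{point}(b) we may take $m(r)=C(\log L)^n\log^n(2+r)\,e^{-2h/(\pi r)}$. For $r\le\frac1{10}$ the exponential factor is at most $e^{-5h}e^{-c/r}$, while for $r\ge\frac1{10}$ we have $|\hat\nu(s)|\le e^{-5h}$. So the right side of \eqref{low} is at most
\[
Ce^{-h}(\log L)^nL^{-1}\|f\|\,\|g\|\le\frac{C\|f\|\,\|g\|}{L\log L}.
\]
Each $M$ is $\theta_0$-close to at most $C\log L$ values of $N$, and conversely. These terms therefore have sum at most $C/L$. A $\theta_0$-close pair is also $\theta$-close, so Lemmas \ref{close} and \ref{far} give
\[
\|S\|\le C\theta_0\log^\alpha(1/\theta_0)+C/L\le C(\log L)^\alpha(\log\log L)/L .
\]

\emph{Part} (a). Now $n=2$, so negative $\theta$ are allowed. Fix a Schwartz probability density $\mu$ with $\hat\mu$ supported in $[-1,1]$. Fix $\Lambda_0\ge e$ with $\int_{-\Lambda_0}^{\Lambda_0}\mu\ge\frac12$. Put $C_0=12/c_0$, $\theta=C_0p/L$ and $\theta_0=C_0\Lambda_0/L$. A pair $(M,N)$ is $\theta$-close exactly when $|p|\le\Lambda$, where
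\[
\Lambda=\frac L{4C_0}\sqrt{\frac{\min(M,N)}{\max(M,N)}} .
\]
For each $\theta_0$-close pair we have $\Lambda\ge\Lambda_0$, and we integrate \eqref{split} against $\mu(p)\,dp$ over $[-\Lambda,\Lambda]$. By Lemma~\ref{close}, the second differences contribute at most $C\int|\theta|\mu(p)\,dp\le C/L$ in total.

For the other terms take $h=\log\Lambda$. Then
\[
\hat\nu(s)=\int_{-\Lambda}^\Lambda e^{ikC_0p\xi}e^{-bp}\mu(p)\,dp,\qquad b=\frac{kC_0\sqrt{MN}(y+y')}L\le\frac h\Lambda\le1 .
\]
By Lemma~\ref{point}(c) we may take $m(r)=C\log^2(2+r)\,e^{-2c_0h/r}$.

If $|\xi|\le1/C_0$, then $r\le2/C_0$. In this case $e^{-2c_0h/r}\le e^{-6h}e^{-c_0/r}$, while $|\hat\nu(s)|\le e^h$. If $|\xi|>1/C_0$, expand $e^{-bp}$ through degree $6$. The polynomial part has integral $0$ over $\RR$, by the support of $\hat\mu$, and its integral over $|p|>\Lambda$ is $O(\Lambda^{-7})$. Hence $|\hat\nu(s)|\le Ce^h(h/\Lambda)^7\le Ce^{-5h}$.

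It follows that the right side of \eqref{low} is at most $C\|f\|\,\|g\|/(\Lambda L)$. The matrix $(1/\Lambda)$ has bounded row and column sums over the $\theta_0$-close pairs. Lemma~\ref{far} now gives $\|S\|\le C/L$.

\emph{Part} (c). Suppose $\|Sk_z\|\le\eps$ for all $z$. Take $h=1$ and let $\theta$ be uniform on $[\theta_0/2,\theta_0]$. Then $|\hat\nu(s)|\le C(1+\theta_0\sqrt{MN}|x-x'|)^{-1}$. As a function of $x-x'$, this has $L^2$ norm $C(\theta_0\sqrt{MN})^{-1/2}$. Also
\[
\int|(SK_z)(x+iy)|^2\,dx\le C\|SK_z\|^2/y\le C\eps^2NM^2 .
\]
Apply the Cauchy--Schwarz inequality in \eqref{kernel}, first in $x$ and then in $x'$. This bounds the left side of \eqref{low} by $C\eps\theta_0^{-1/2}(M/N)^{1/4}\|f\|\,\|g\|$. The sum over $\theta_0$-close pairs is at most $C\eps/\theta_0$. Thus
\[
\|S\|\le C\theta_0\log^\alpha(1/\theta_0)+C\eps/\theta_0,
\]
and we choose $\theta_0=\sqrt\eps\,L^{-\alpha/2}$. \qed

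\medskip
\textsc{Lower bounds in Theorem~\ref{main}.}
It is enough to find examples in the norm closure of $\B_n$, since approximating them at most doubles $\eps$.

\emph{Part} (a). Let $\ell=L/\pi$, $f(z)=z^{i\ell}$ and $g=e^{-L}/f$. Then $|f|\le1$ and $|g|\le1$ on $\HH$. The Berezin transform of $S=T_fT_{\bar g}$ has constant modulus $e^{-L}$. The Mellin representation $F(z)=\int h(\tau)z^{i\tau-1}\,d\tau$ identifies $L^2_a$ with $L^2(2\pi m(\tau)\,d\tau)$, where
\[
m(\tau)=\int_0^\pi e^{-2\tau\vartheta}\,d\vartheta .
\]
After normalization, $T_f$ and $T_g$ become translations by $\ell$ and $-\ell$, with the weights $\sqrt{m(\tau+\ell)/m(\tau)}$ and $e^{-L}\sqrt{m(\tau-\ell)/m(\tau)}$. At $\tau=0$ both weights equal $\sqrt{m(\ell)/m(0)}$. Hence
\[
\|T_fT_g^*\|\ge\frac{m(\ell)}{m(0)}=\frac{1-e^{-2L}}{2L}.
\]

\emph{Part} (c). Let $R$ be large, and take $X$ and $B$ from Lemma~\ref{RS}. Put $N=X^{2n}$, $\psi(t)=(1-|t-1|)_+$, and $S=(V_NT_BW_\psi)^*$. Replace $T_B$ by $T'_{B_{n-2}}\cdots T'_{B_1}$. Lemmas \ref{RS} and \ref{replace}, together with \eqref{Wcost}, give
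\[
\|S\|_{[n]}\le CR^{-\alpha}+Ce^{n\sqrt R}/X\le CR^{-\alpha}.
\]
Testing $S^*$ on the density $1_{[1,1+\delta]}$ and letting $\delta\to0$ gives $\|S\|\ge cN^{-1/2}$. On the other hand, with $y=\operatorname{Im}z$,
\[
\|Sk_z\|=|B(z)|\,e^{-Ny}\,\|W_\psi k_z\|\le Cye^{-Ny}\le C/N .
\]
So $cR^\alpha S$ is an example for $\eps=CR^\alpha/N$, and its norm is at least $c\sqrt\eps\,R^{\alpha/2}$. Since $R\asymp\log(1/\eps)$ and consecutive values of $\eps$ have bounded ratio, this proves (c).

\emph{Part} (b). Let $n\ge3$, let $R$ be large, and take $X$ and $B$ as before. Apply Lemma~\ref{profile} with $J=\lfloor c\log R\rfloor$, where $c$ is so small that $\|v\|_\infty\le\sqrt R$. For $1\le j\le R$ and $2\le m\le2R$, put
\[
L=X^{2n+2},\qquad N_j=4^jX^{2n},\qquad\eta_m=2^mX^{-2}.
\]
Then $\eta_m\le1/X$ and $\sqrt{N_jN_k}=L\eta_{j+k}$. For any function $\psi$, write $\psi^{(m)}(t)=\eta_m\psi(t/\eta_m)$; here the superscript denotes rescaling, which preserves $\|\psi''\|$. Let
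\[
\Lambda_{jk}=\frac{\min(N_j,N_k)}{\eta_{j+k}}=2^{-|j-k|}L\ge L^{7/8},\qquad\psi_{jk}=\psi_0-\kappa_{\Lambda_{jk}/8}*\psi_0 .
\]
The function $\psi_{jk}$ vanishes on $(-\infty,-\Lambda_{jk}]$, so we may define
\[
S=T_B\sum_{j,k=1}^RW\bigl(N_j,N_k,\psi_{jk}^{(j+k)}\bigr).
\]
We will show that
\begin{equation}\label{three}
\sup|\tilde S|\le CR^3e^{-L/3},\qquad\|S\|\ge cRJ/L,\qquad\|S\|_{[n]}\le CR^{1-\alpha}.
\end{equation}
Granting this, $cR^{\alpha-1}S$ lies in the closure of $\B_n$. Its Berezin transform is at most $e^{-L/4}$ and its norm is at least $cR^\alpha(\log R)/L$. Since $R\asymp\log L$ and consecutive values of $L$ have bounded ratio, (b) follows.

For the first estimate, note that $T_BV_aV_b^*$ has Berezin transform $B(z)e^{iaz}\overline{e^{ibz}}$. Fix $j$ and $k$, and put $\Lambda=\Lambda_{jk}$ and $r=2\eta_{j+k}\operatorname{Im}z$. We have $\|\psi_0''\|\le CR$, and $\psi_0$ vanishes on $(-\infty,-J]$. By Lemma~\ref{filter}, the $(j,k)$ term of $\tilde S(z)$ has modulus at most
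\[
CR\exp\Bigl(-\frac r2\Bigl(\Lambda+\frac{L^2}\Lambda\Bigr)+Jr+\frac{\Lambda r}4-\frac\Lambda{16r}\Bigr)\le CR\exp\Bigl(-\frac{L^2r}{2\Lambda}-\frac\Lambda{16r}\Bigr)\le CRe^{-L/3}.
\]

For the other two estimates we first replace all the $\psi_{jk}$ by a single function. Let $\psi=\psi_0-\kappa*\psi_0$ and $\psi_*(t)=\beta(t/X)\psi(t)$, where $\beta$ is smooth, supported in $[-1,1]$, and equal to $1$ near $0$. For every $l$, the integrals of $(1+|t|)^l$ against the moduli of $\psi_0$, $\psi_1$, $\psi$ and their first two derivatives are at most $C_lR$. Hence $\|(\psi-\psi_*)''\|\le C_lRX^{-l}$. Let $S_*$ be defined like $S$, with $\psi_*$ in place of each $\psi_{jk}$. By \eqref{Wcost} and Lemma~\ref{filter},
\[
\|S-S_*\|_{[2]}\le CR^3L^{-7/4}\le L^{-3/2}.
\]
So it suffices to prove the last two estimates in \eqref{three} for $S_*$.

By Lemma~\ref{profile} and Cauchy's estimates, $\hat\kappa\hat\psi_0$ is bounded in $C^1$, and it is supported in $[-\frac32,\frac32]$. Thus $|(\kappa*\psi_0)(0)|\le C$ and $\|\kappa*\psi_0''\|_1\le C$. It follows that
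\begin{equation}\label{star}
\psi_*(0)=J+O(1),\qquad\psi_*=\psi_1+\psi_2\quad\text{with }\|\psi_2''\|\le C .
\end{equation}
Here $\psi_2=\psi_*-\psi_1$ vanishes on $(-\infty,-X]$.

Let $F$ have density $\sum_k\sqrt{N_k}\,1_{[N_k,N_k+\delta]}$. Each $\psi_*^{(m)}$ is supported in $[-1,1]$. So \eqref{Wact} and the relation $\eta_{j+k}/\sqrt{N_k}=\sqrt{N_j}/L$ give
\[
S_*F=\frac{R\,\psi_*(0)}L\,BF+o(\|F\|)\qquad\text{as }\delta\to0 .
\]
The frequencies of $B$ are integers in $[0,X^{2n}]$, so the corresponding translates of the density of $F$ have disjoint supports. Lemma~\ref{RS} then gives $\|BF\|^2\ge\frac12\|F\|^2$. This proves the second estimate.

For the third, use \eqref{star} to write $S_*=S_1+S_2$. For $|\zeta|=1$, put $F_\zeta=\sum_j\zeta^je^{iN_jz}$ and $F^\circ_\zeta=e^{-iz}F_\zeta$. With $\int d\zeta$ denoting the mean over the circle, we have
\begin{align*}
S_1&=\int T_{BF_\zeta}\,W_{\phi_\zeta}\,T_{F_{\bar\zeta}}^*\,d\zeta,&\phi_\zeta&=\sum_m\bar\zeta^{\,m}\psi_1^{(m)},\\
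S_2&=\sum_m\int\bar\zeta^{\,m}\,T_{BF^\circ_\zeta}\,W_{\chi_m}\,T_{F^\circ_{\bar\zeta}}^*\,d\zeta,&\chi_m(t)&=\psi_2^{(m)}(t-1).
\end{align*}
By Lemma~\ref{replace}, we may replace the two operator products by
\begin{gather*}
T'_{B_{n-2}F_\zeta}\,T'_{B_{n-3}}\cdots T'_{B_1}\,W_{\phi_\zeta}\,(T'_{F_{\bar\zeta}})^*,\\
T'_{F^\circ_\zeta}\,T'_{B_{n-2}}\cdots T'_{B_1}\,W_{\chi_m}\,(T'_{F^\circ_{\bar\zeta}})^* .
\end{gather*}
The total error in $\|\cdot\|_{[2]}$ is at most $R^Ce^{n\sqrt R}/X$, which is less than $R^{1-\alpha}$. By \eqref{lac}, the first and last factors in each product have $\|\cdot\|_{[1]}\le C$.

In the first product, $W_{\phi_\zeta}$ is a single Toeplitz operator. Indeed, \eqref{Pform} shows that its symbol is $\sum_m\bar\zeta^{\,m}v(\eta_my)$. This symbol is bounded by $2\sqrt R$, since at most two summands are nonzero at any point. So the product has $n$ Toeplitz factors, and
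\[
\|S_1\|_{[n]}\le CR^{-(n-3)/2}\sqrt R=CR^{1-\alpha}.
\]
In the second product, \eqref{Wcost} and \eqref{star} give $\|T'_{B_1}W_{\chi_m}(T'_{F^\circ_{\bar\zeta}})^*\|_{[2]}\le CR^{-1/2}$, and there are $n-2$ further factors. So this product has $\|\cdot\|_{[n]}\le CR^{-\alpha}$. Summing over $m$ gives $\|S_2\|_{[n]}\le CR^{1-\alpha}$. This proves \eqref{three} and completes the proof of Theorem~\ref{main}. \qed

\medskip
\textsc{Proof of Theorem~\ref{stable}.}
Choose $a<a_0<a_1<a_2<a_3<1$ and put $R=\log L$. Let $\beta_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,a_1]$ and to $0$ on $[a_2,\infty)$. Write $\beta_0(x)=\int m(\tau)e^{-(1+i\tau)x}\,d\tau$, where $m$ is a Schwartz function. With $s=(1+i\tau)/R$, define
\[
\beta(\rho)=\int m(\tau)e^{s^2}\rho^{-s}\,d\tau=\int\beta_0\Bigl(\frac{x+\log\rho}R\Bigr)\frac{e^{-x^2/4}}{2\sqrt\pi}\,dx .
\]
Then $0\le\beta\le1$. We have $1-\beta\le e^{-cR^2}$ for $\rho\le L^{a_0}$, and $\beta\le\exp(-c\log^2\rho)$ for $\rho\ge L^{a_3}$, where $c$ depends only on $a$.

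Put $\varrho=(w-\bar z)/(2i\sqrt{yy'})$, so that $\rho^{-s}=\varrho^{-s/2}\bar\varrho^{-s/2}$. The formula
\[
\Gamma(s)\,\varrho^{-s}=\int_0^\infty(2ty)^{s/2}e^{itw}\,(2ty')^{s/2}e^{-it\bar z}\,\frac{dt}t
\]
exhibits $\varrho^{-s}$ as an inner product of a vector depending on $w$ with a vector depending on $z$. Hence multiplying the kernel of an operator on $L^2(\HH)$ by $\rho^{-s}$ increases its norm by a factor of at most
\[
\Gamma(\operatorname{Re}s/2)^2/|\Gamma(s/2)|^2\le C(1+\tau^2)e^{C|s|}.
\]
Let $\beta\circ A$ be the operator on $L^2(\HH)$ with kernel $\beta(\rho)(AK_z)(w)$. Integrating in $\tau$, we see that $\|\beta\circ A\|\le C_a\|A\|$ for every bounded $A$. Now write
\[
AP=(1-\beta)\circ(A-S)+(1-\beta)\circ S+\beta\circ A .
\]
The first term has norm at most $C_a\|A-S\|$.

For the other two terms we use the Schur test with the function $y^{-1/2}$. The mean of $y^{1/2}$ over a hyperbolic circle about $i$ is at most $C\log(2\rho)/\rho$. So a kernel bounded by $h(\rho)/(yy')$ defines an operator of norm at most $C\int_1^\infty h(\rho)\log(2\rho)\,d\rho$. By Lemma~\ref{point}, the second term has such a bound with $h=Cb\,(1-\beta)\rho^{-2}\log^n(2\rho)$. Its norm is thus at most $C_{a,n}bL^{-a}$.

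The part of the third term where $\rho\ge L^{a_3}$ has norm at most $C_a/L$. Every weak limit of $U_zAU_z$ at the boundary is a contraction whose Berezin transform is at most $e^{-L}$. Applying Lemma~\ref{point}(a) to these limits, we find a compact set outside which every $z$ satisfies
\[
|\ip{Ak_z,k_w}|\le5\exp(-L^{1-a_3}/\pi)\qquad\text{whenever }\rho(w,z)\le L^{a_3}.
\]
This part of the kernel also gives an operator of norm at most $C_a/L$. What remains is a bounded kernel with compact support, which gives a compact operator. Adding the estimates proves the theorem. \qed

\end{document}
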